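\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\RT}{\operatorname{Re}\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The Cabibbo--Marinari heat bath mixes in $n\log n$ steps]{The Cabibbo--Marinari heat bath mixes in $n\log n$ steps at strong coupling}
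\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cabibbo--Marinari heat bath is the standard algorithm for simulating $\SU(N)$ lattice Yang--Mills theory. Each step resamples one link along one embedded copy of $\SU(2)$. These steps are singular and do not commute, so the usual theory of Gibbs samplers on product spaces does not describe them.

Let $n$ be the number of link--subgroup pairs. In dimension $d$, at 't~Hooft coupling $|\beta|<1/(16(d-1))$, we prove that the random-scan algorithm mixes in total variation in $O(n\log n)$ steps from every starting point, uniformly in $N$ and in the lattice. This is optimal for each fixed $N$, and optimal up to the logarithm for all $N$. We also prove a polynomial bound for sweeps in any fixed order.

The main tool is a factorization of entropy along non-commuting subgroups, for a measure that is not Haar measure. We derive it from the logarithmic Sobolev inequality by shifting a time-reversed Langevin diffusion along each subgroup. The same argument bounds the mixing time at any coupling in terms of the logarithmic Sobolev constant.
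\end{abstract}
\maketitle

\section{Introduction}

Monte Carlo simulation of lattice gauge theory goes back to Creutz's heat bath for $\SU(2)$ \cite{Cr80}. For larger groups the conditional law of a link is awkward to sample. Cabibbo and Marinari \cite{CM82} proposed updating a link along $\SU(2)$ subgroups instead, where fast exact samplers exist \cite{Cr80,KP85}. Their method has been the standard heat bath for pure gauge theory ever since. We study its large-$N$ form, which uses all $\binom N2$ coordinate subgroups; see \cite{Su26} for a recent implementation.

The basic question is how many updates are needed to reach equilibrium, as a function of the volume and of $N$. The continuous-time Langevin dynamics is well understood at strong coupling, uniformly in both parameters \cite{SZZ23}. For the Cabibbo--Marinari algorithm at a fixed nonzero 't~Hooft coupling, we know of no earlier bound that is even polynomial in $N$.

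Fix $d\ge2$ and $N\ge2$. Let $E$ be the set of positively oriented links of a box in $\mathbb Z^d$, or of a $d$-dimensional discrete torus with sides at least $3$. The configuration space is $G=\SU(N)^E$. The Wilson measure is
\begin{equation}\label{eq:wilson}
\mu(\mathrm dQ)\propto e^{S(Q)}\dd Q,\qquad S(Q)=N\beta\sum_p\RT Q_p .
\end{equation}
Here $\mathrm dQ$ is Haar measure, each plaquette $p$ is counted once, and $Q_p$ is the product of the link matrices around $p$, with inverses on links traversed backwards. Put
\[
\cA=\{(e,i,j):e\in E,\ 1\le i<j\le N\},\qquad n=|\cA|,\qquad \gamma=8(d-1)|\beta| .
\]
For $\alpha=(e,i,j)$, let $H_\alpha\subset G$ be the copy of $\SU(2)$ in rows and columns $i,j$ of the factor $e$. The update at $\alpha$ replaces $Q$ by $kQ$, where $k\in H_\alpha$ has density proportional to $e^{S(kQ)}$. Its transition operator is
\begin{equation}\label{eq:update}
\Pi_\alpha\varphi(Q)=\frac{\int_{H_\alpha}\varphi(kQ)e^{S(kQ)}\dd k}{\int_{H_\alpha}e^{S(kQ)}\dd k}.
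\end{equation}
The random-scan chain chooses $\alpha$ uniformly at each step, so its kernel is $K=n^{-1}\sum_\alpha\Pi_\alpha$. Write $\tau_{\mix}(\eps)$ for its total-variation mixing time from the worst starting point.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, if $|\beta|<1/(16(d-1))$, then for all $N$, all lattices as above and all $0<\eps\le1/4$,
\[
\tau_{\mix}(\eps)\le\frac{C}{1-2\gamma}\,n\log\frac n\eps .
\]
\end{theorem}

Two elementary lower bounds hold for every $\beta$. After $t$ steps the chain lies on a finite union of images of $3t$-dimensional manifolds, while $\dim G=(N^2-1)|E|\ge2n$. Hence $\tau_{\mix}(1/4)\ge2n/3$. Moreover, until every link has been updated, the chain lies in the $\mu$-null set where some link has its initial value. The coupon collector bound then gives $\tau_{\mix}(1/4)\ge c|E|\log|E|$. So Theorem~\ref{thm:main} has the correct order for every fixed $N$, and it is never off by more than the factor $\log n$.

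Implementations usually run through $\cA$ in a fixed order. For that version we obtain a convergence rate per sweep that does not depend on the volume, and a polynomial worst-case bound.

\begin{theorem}\label{thm:scan}
Let $|\beta|<1/(16(d-1))$, and let $W$ be the product of the operators $\Pi_\alpha$, $\alpha\in\cA$, in any order. If $\varphi\in L^2(\mu)$ has mean zero, then
\[
\|W\varphi\|_{L^2(\mu)}^2\le\Bigl(1+\frac{1-2\gamma}{1000\,d^2N^4}\Bigr)^{-1}\|\varphi\|_{L^2(\mu)}^2 .
\]
From every starting point, the chain with kernel $W$ is within $\eps\le1/4$ of $\mu$ in total variation after $C(1-2\gamma)^{-1}d^2N^4n^5\log(1/\eps)$ sweeps, where $C$ is absolute.
\end{theorem}

The exponents in Theorem~\ref{thm:scan} are not claimed to be sharp. We do not treat the variant of \cite{CM82} that uses only $N-1$ subgroups per link.

\subsection{Our contribution and its connection to F\"ollmer's drift}

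When $\beta=0$, each link performs a unitary version of Kac's walk. The law of an update then does not depend on the current state, and couplings and representation theory are available. This structure is lost when $\beta\ne0$. A direct comparison with the case $\beta=0$ is too expensive, because the density of a single update is controlled only within a factor $e^{2\gamma N}$. Nor are the updates coordinate updates of a product space: the orbits of $H_{(e,1,2)}$ and $H_{(e,2,3)}$ are not coordinate slices in any chart.

Our main step is the inequality
\begin{equation}\label{eq:intro-factor}
\Ent f\le C_*\sum_{\alpha\in\cA}\bigl(\Ent f-\Ent\Pi_\alpha f\bigr),
\end{equation}
where entropies are relative to $\mu$ and $C_*$ depends on neither $N$ nor $E$. It says that the $n$ possible updates together see a fixed fraction of the entropy of any law.

To prove it, we run the Langevin diffusion backwards in time. F\"ollmer's formula \cite{Fo85} expresses the entropy dissipated by the diffusion as the energy of an additional drift. For Gaussian and spherical measures, Lehec \cite{Le13,Le17} obtained inequalities like \eqref{eq:intro-factor} by splitting this drift into components. That argument uses the invariance of the reference measure, which fails here. We replace invariance by an adapted shift of the path along each subgroup, in the spirit of coupling by change of measure \cite{ATW06}. The new point is that the errors caused by all the shifts can be summed with no loss in the dimension.

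The restriction on $\beta$ enters only through the logarithmic Sobolev inequality. Remark~\ref{rem:all-beta} records the bound that holds at arbitrary coupling.

\subsection{Related work}

Osterwalder and Seiler \cite{OS78} developed the strong-coupling cluster expansion, which in the normalization \eqref{eq:wilson} requires $N|\beta|$ to be small. Shen, Zhu and Zhu \cite{SZZ23} proved the logarithmic Sobolev inequality, uniqueness of the infinite-volume measure and a mass gap for $|\beta|<1/(16(d-1))$. Theorem~\ref{thm:main} covers the whole of that range. Mixing of heat-bath dynamics for $\mathbb Z_2$ gauge theories is studied in \cite{Ma26}.

The closest mixing results concern Kac's walk on $\SO(N)$, which is the real analogue of one link at $\beta=0$. Oliveira \cite{Ol09} bounded its Wasserstein mixing time. Polynomial total-variation bounds were proved in \cite{Ji17,PS18}, and Pillai and Smith \cite{PS26} obtained $O(N^2\log N)$. The logarithm was removed in \cite{Li26,Ji26}. From \cite{PS18,PS26} we take the device of viewing a block of singular updates as a map of the angles and controlling its Jacobian.

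For uniform measures on spheres and groups, inequalities of the form \eqref{eq:intro-factor} go back to \cite{CLL04,BCLM11}. Caputo and Salez \cite{CS24} derive such inequalities from Wasserstein contraction of the individual updates. For coordinate updates in Euclidean space, Ascolani, Lavenant and Zanella \cite{ALZ24} proved sharp entropy contraction under strong log-concavity, and conductance bounds under isoperimetric assumptions appear in \cite{GDK25}.

\section{Notation and geometry of the configuration space}\label{sec:notation}

\subsection{Basic notation}
The letters $C$ and $c$ denote positive absolute constants, except that $c$ also denotes a shift parameter from Section~\ref{sec:sketch} on. A \emph{density} is a function $f\ge0$ with $\mu(f)=1$, and $\Ent f=\mu(f\log f)$.

For a closed subgroup $H\subset G$, define $\Pi_H$ as in \eqref{eq:update}. It is the conditional expectation under $\mu$ onto the functions invariant under left multiplication by $H$. In particular it is an orthogonal projection in $L^2(\mu)$, and the update sends the law $f\mu$ to $(\Pi_Hf)\mu$. Set
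\[
\Ent_Hf=\mu\Bigl(f\log\frac f{\Pi_Hf}\Bigr)=\Ent f-\Ent\Pi_Hf,
\]
and abbreviate $\Ent_{H_\alpha}$ to $\Ent_\alpha$.

For matrices, $\ip VW=\RT(VW^*)$ and $|V|^2=\ip VV$. On tuples indexed by $E$ we sum over the links. The operator and trace norms are $\|\cdot\|_{\op}$ and $\|\cdot\|_1$. We write $q=\dim G$, so that $2n\le q\le3n$.

\subsection{Geometry}
The following definitions apply to any compact connected Lie group $G$ with a bi-invariant metric, and any measure $\mu\propto e^S\dd x$ with $S$ smooth. An element $V$ of the Lie algebra $\g$ acts on functions by
\[
V\varphi(x)=\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\varphi(e^{sV}x).
\]
Define $\nabla\varphi(x)\in\g$ by $\ip{\nabla\varphi(x)}V=V\varphi(x)$. Let $\Delta=\sum_kV_k^2$, where $(V_k)$ is an orthonormal basis of $\g$. The Langevin generator and semigroup are
\[
L=\Delta+\ip{\nabla S}{\nabla\,\cdot\,},\qquad P_t=e^{tL},
\]
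and both are symmetric in $L^2(\mu)$.

For $X\in\g$ and $c\in\R$, let $\tau^X_c\varphi(x)=\varphi(e^{-cX}x)$. Left translation is an isometry, so
\begin{equation}\label{eq:isometry}
\Delta\tau^X_c\varphi=\tau^X_c\Delta\varphi,\qquad
\ip{\nabla\tau^X_c\varphi}{\nabla\tau^X_c\psi}=\tau^X_c\ip{\nabla\varphi}{\nabla\psi}.
\end{equation}
Also $\partial_c\tau^X_c\varphi=-\tau^X_cX\varphi=-X\tau^X_c\varphi$.

Let $\rho$ be the largest constant such that $\Ent f\le(2\rho)^{-1}\mu(|\nabla f|^2/f)$ for all smooth positive densities. We use two standard facts from \cite[Chapter~5]{BGL14}. First,
\begin{equation}\label{eq:decay}
\Ent P_tf\le e^{-2\rho t}\Ent f .
\end{equation}
Second, the Bakry--\'Emery criterion says that $\rho\ge\rho_0$ whenever $\mathrm{Ric}-\mathrm{Hess}\,S\ge\rho_0>0$.

A finite family $(X_a)$ in $\g$ is a \emph{Parseval frame} if $\sum_a\ip{X_a}VX_a=V$ for all $V\in\g$. In that case $\sum_a\ip{X_a}V^2=|V|^2$ and $|X_a|\le1$.

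Return now to $G=\SU(N)^E$. For $\alpha=(e,i,j)$, the Lie algebra of $H_\alpha$ is spanned by the following matrices on the link $e$, where $E_{ij}$ denotes a matrix unit:
\begin{equation}\label{eq:generators}
Y^1_\alpha=E_{ij}-E_{ji},\qquad Y^2_\alpha=\mathrm i(E_{ij}+E_{ji}),\qquad Y^3_\alpha=\mathrm i(E_{ii}-E_{jj}).
\end{equation}

\begin{lemma}\label{lem:frame}
The $3n$ vectors $Y^1_\alpha/\sqrt2$, $Y^2_\alpha/\sqrt2$ and $Y^3_\alpha/\sqrt N$ form a Parseval frame of $\g$.
\end{lemma}

\begin{proof}
The first two families form an orthonormal basis of the off-diagonal part. On the diagonal part, use the identity $\sum_{i<j}(h_i-h_j)^2=N\sum_ih_i^2$, valid when $\sum_ih_i=0$.
\end{proof}

\section{The two stages}\label{sec:stages}

\subsection{The first stage: smoothing}
A point mass has infinite entropy, so \eqref{eq:intro-factor} cannot be applied at the start. The first stage shows that the entropy is polynomially bounded, up to a small error, once every subgroup has been used.

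\begin{proposition}[Warm start]\label{prop:warm}
Let $\beta\in\R$ and $0<\eps\le1/2$. Let $\alpha_1,\dots,\alpha_m$ be a sequence containing every element of $\cA$, and let $\nu$ be the law obtained by applying these updates to an arbitrary starting point. Then there is a density $h$ with
\[
\|\nu-h\mu\|_{\TV}\le\eps,\qquad \log\|h\|_\infty\le C(1+\gamma)m^5\log(1/\eps).
\]
\end{proposition}

The exponent $5$ is harmless, since only its logarithm enters Theorem~\ref{thm:main}.

\subsection{The second stage: entropy factorization}
The second stage rests on a comparison between the Langevin diffusion and subgroup updates. It is not specific to gauge theory.

\begin{proposition}[Comparison with the diffusion]\label{prop:compare}
Let $G$ be a compact connected Lie group with a bi-invariant metric, and let $\mu\propto e^S\dd x$ with $S$ smooth. Let $(X_a)$ be a Parseval frame, with $X_a$ in the Lie algebra of a closed subgroup $H_a$. Suppose that $\kappa>0$ satisfies, everywhere on $G$,
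\begin{align}
|\nabla(VS)|&\le\kappa|V|&&\text{for all }V\in\g,\label{eq:A1}\\
|L\tau^{X_a}_sX_a^2S|&\le\kappa^2&&\text{for all $a$ and all }s\in\R.\label{eq:A2}
\end{align}
Put $T=1/(4\kappa)$. Then every smooth positive density $f$ satisfies
\[
\Ent f-\Ent P_Tf\le5\sum_a\Ent_{H_a}f .
\]
\end{proposition}

For the Wilson action, $\kappa$ and $\rho$ have the same order in $N$.

\begin{proposition}[Bounds on the action]\label{prop:action}
For the measure \eqref{eq:wilson} and the frame of Lemma~\ref{lem:frame}, conditions \eqref{eq:A1} and \eqref{eq:A2} hold with $\kappa=(1+\gamma)N$. If $\gamma<1/2$, then $\rho\ge(1-2\gamma)N/2$.
\end{proposition}

The bound on $\rho$ is due to \cite{SZZ23}. We include its proof, which takes two lines once \eqref{eq:A1} has been checked.

\section{Proof sketch of the second stage}\label{sec:sketch}

Consider the time reversal of the Langevin diffusion started from $f\mu$. It has an additional drift $2b$, and the expected integral of $|b|^2$ equals $\Ent f-\Ent P_Tf$. We want to charge the component $\ip{X_a}b^2$ to $\Ent_{H_a}f$.

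The function $\Pi_{H_a}f$ does not change under translation by $e^{cX_a}$. We may therefore compare the evolution of $f$ with a \emph{shifted} evolution of $\Pi_{H_a}f$, for any adapted shift $c$. Each choice gives a lower bound on $\Ent_{H_a}f$. We let $c$ move at speed $\frac12\ip{X_a}b$. If $S$ were constant, summing over $a$ would finish the proof.

In general the shift also changes the drift $\nabla S$, by an error of size $\kappa|c|$ for each $a$. Adding these errors with the triangle inequality would lose a factor $\sqrt q$. We avoid the loss in two ways. The parts that are linear in the shifts recombine into $\nabla(VS)$ for a single vector $V$, which \eqref{eq:A1} controls. The remaining parts are gradients of functions of size $\kappa c^2$. It\^o's formula turns their pairing with $b$ into terms that are quadratic in $c$, and these can be summed using \eqref{eq:A2}.

Section~\ref{sec:block} proves Proposition~\ref{prop:warm}, Section~\ref{sec:shift} proves Proposition~\ref{prop:compare}, and Section~\ref{sec:action} proves Proposition~\ref{prop:action}. Section~\ref{sec:main} combines them.

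\section{A block of updates and its Jacobian}\label{sec:block}

Let $\T=\R/2\pi\mathbb Z$. We need an elementary bound on the sublevel sets of trigonometric polynomials, of Remez type.

\begin{lemma}\label{lem:remez}
Let $J$ be a trigonometric polynomial on $\T^\ell$ of degree at most $r$ in each variable, and let $\theta$ be uniform. For $0<s\le1$,
\[
\Prob\bigl(|J(\theta)|<s^{2r\ell}\|J\|_\infty\bigr)\le2r\ell s .
\]
\end{lemma}

\begin{proof}
First let $\ell=1$. Then $|J(\theta)|=A\prod_j|e^{\mathrm i\theta}-z_j|$ with at most $2r$ factors, and $\|J\|_\infty\le A\prod_j(1+|z_j|)$. If $\phi=\theta-\arg z$, then
\[
|e^{\mathrm i\theta}-z|^2=(1-|z|)^2+4|z|\sin^2(\phi/2)\ge(1+|z|)^2\sin^2(\phi/2).
\]
Since $\Prob(|\sin(\phi/2)|<s)\le s$, a union bound over the factors proves the claim.

In general, let $J_k(\theta_1,\dots,\theta_k)$ be the maximum of $|J|$ over the remaining variables. Condition on $\theta_1,\dots,\theta_{k-1}$, and freeze the variables after the $k$th at a maximizer for $J_{k-1}$. This gives a polynomial in $\theta_k$ with supremum norm $J_{k-1}$, whose modulus is at most $J_k$. Hence $\Prob(J_k<s^{2r}J_{k-1})\le2rs$. Now take a union bound over $k$, using $J_0=\|J\|_\infty$ and $J_\ell=|J|$.
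\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:warm}]
Let $x$ be the starting point and put $\ell=3m$. Note that $q\le\ell$ and $N\le2m$.

\smallskip\noindent\emph{(i) Reduction to uniform angles.}
A link lies in at most $2(d-1)$ plaquettes. For $k\in H_\alpha$, the matrix $k_e-I$ has trace norm at most $4$. Therefore $|S(kQ)-S(Q)|\le\gamma N$, and given the past, each update has density at most $e^{2\gamma N}$ with respect to Haar measure on its subgroup.

The map $(\theta_1,\theta_2,\theta_3)\mapsto e^{\theta_3Y^3_\alpha}e^{\theta_2Y^2_\alpha}e^{\theta_1Y^1_\alpha}$ is a Lipschitz surjection from $\T^3$ onto $H_\alpha$. Both manifolds have dimension $3$. So Haar measure on $H_\alpha$ is at most an absolute constant $C_0\ge1$ times the image of the uniform measure.

List the generators \eqref{eq:generators} of the $m$ updates in order as $Y_1,\dots,Y_\ell$, and define
\[
F(\theta)=e^{\theta_\ell Y_\ell}\cdots e^{\theta_1Y_1}x,\qquad \Lambda=(C_0e^{2\gamma N})^m .
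\]
With $\theta$ uniform on $\T^\ell$, we have shown that every Borel set $A$ satisfies
\begin{equation}\label{eq:dominate}
\nu(A)\le\Lambda\,\Prob(F(\theta)\in A).
\end{equation}

\smallskip\noindent\emph{(ii) The Jacobian is rarely small.}
We have $\partial_kF=v_kF$, where
\[
v_k(\theta)=\Ad\bigl(e^{\theta_\ell Y_\ell}\cdots e^{\theta_{k+1}Y_{k+1}}\bigr)Y_k,\qquad |v_k|=\sqrt2 .
\]
Choose a set $I$ of $q$ indices such that $(Y_k)_{k\in I}$ consists of all $Y^1_\alpha$, all $Y^2_\alpha$ and all $Y^3_{(e,i,i+1)}$. This is possible because every $\alpha$ occurs. Let $J(\theta)$ be the determinant of $(v_k(\theta))_{k\in I}$ in an orthonormal basis of $\g$.

At $\theta=0$, the Gram matrix of these vectors is block diagonal. Its blocks are the scalar $2$ and the Cartan matrix of $\SU(N)$, which has determinant $N$. Thus $|J(0)|\ge1$. The entries of $\Ad(e^{\theta Y_k})$ have degree at most $2$, so $J$ has degree at most $2q$ in each variable. Set
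\[
s=\frac{\eps}{4q\ell\Lambda},\qquad \delta=s^{4q\ell}.
\]
Lemma~\ref{lem:remez} gives
\begin{equation}\label{eq:bad}
\Prob(|J(\theta)|<\delta)\le\eps/\Lambda .
\end{equation}

\smallskip\noindent\emph{(iii) The density on the good set.}
Fix the angles outside $I$, and regard $F$ as a map on $\T^q$. Its derivative has operator norm at most $\sqrt{2q}$. Where $|J|\ge\delta$, the smallest singular value is therefore at least $\sigma=\delta(2q)^{-q/2}$.

As a map into the ambient space of matrices, $F$ satisfies $|\partial_j\partial_kF|\le\sqrt2$. Suppose that $|J(\theta)|\ge\delta$ and $F(\theta+y)=F(\theta)$ with $y\ne0$. Taylor's formula gives $\sigma|y|\le q|y|^2$, so $|y|\ge\sigma/q$. Dividing $\T^q$ into cubes of diameter less than $\sigma/q$, we see that a point of $G$ has at most $(Cq^{3/2}/\sigma)^q$ preimages with $|J|\ge\delta$. Apply the area formula and then average over the angles outside $I$. This gives
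\begin{equation}\label{eq:good}
\Prob\bigl(F(\theta)\in A,\ |J(\theta)|\ge\delta\bigr)\le\delta^{-1}(Cq^{3/2}/\sigma)^q\vol(A),
\end{equation}
where $\vol$ is Riemannian volume.

The exponential map is $1$-Lipschitz and maps the ball of radius $2\pi\sqrt{N|E|}\le2\pi\sqrt q$ onto $G$. Hence $\vol(G)\le(4\pi\sqrt q)^q$. There are at most $(d-1)|E|/2$ plaquettes, so $|S|\le\gamma N^2|E|/16\le\gamma q/2$. It follows that
\[
\vol(A)\le(4\pi\sqrt q)^qe^{\gamma q}\mu(A).
\]

\smallskip\noindent\emph{(iv) Conclusion.}
We have $\log\Lambda\le C(1+\gamma)m^2$. Hence $\log(1/\delta)$ and $\log(1/\sigma)$ are at most $C(1+\gamma)m^4\log(1/\eps)$. Combining \eqref{eq:dominate}, \eqref{eq:bad} and \eqref{eq:good}, we obtain
\[
\nu(A)\le\eps+e^R\mu(A)\quad\text{for all Borel }A,\qquad R=C(1+\gamma)m^5\log(1/\eps).
\]
Let $f$ be the density of the absolutely continuous part of $\nu$. Take $A$ to be the union of $\{f>e^R\}$ and a $\mu$-null set carrying the singular part. The inequality then says that $\mu(\min(f,e^R))\ge1-\eps$. The normalization $h$ of $\min(f,e^R)$ satisfies $\|h\|_\infty\le2e^R$ and $\|\nu-h\mu\|_{\TV}\le\eps$.
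\end{proof}

\section{The reversed diffusion and its shifts}\label{sec:shift}

In this section we work in the setting of Proposition~\ref{prop:compare}. Fix a smooth positive density $f$, and put $f_r=P_{T-r}f$ for $0\le r\le T$. Let $B$ be a standard Brownian motion in $\g$, and let $Z$ solve the Stratonovich equation
\[
\mathrm dZ_r=\bigl(\sqrt2\circ\mathrm dB_r+(\nabla S+2\nabla\log f_r)(Z_r)\dd r\bigr)Z_r,\qquad Z_0\sim f_0\mu .
\]
This is the stationary Langevin diffusion reweighted by the value of $f$ at time $T$. In particular $Z_r\sim f_r\mu$ for every $r$. Write
\[
b_r=\nabla\log f_r(Z_r).
\]

Let $c_r$ be an adapted $C^1$ process with bounded derivative, and let $\Phi(r,c,x)$ be smooth. By It\^o's formula, $\Phi(r,c_r,Z_r)$ has drift
\begin{equation}\label{eq:ito}
(\partial_r+\dot c_r\partial_c+L)\Phi+2\ip{b_r}{\nabla\Phi}.
\end{equation}
All stochastic integrals below have bounded integrands, and so have mean zero.

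Since $(\partial_r+L)\log f_r=-|\nabla\log f_r|^2$, the process $\log f_r(Z_r)$ has drift $|b_r|^2$. This gives F\"ollmer's formula
\begin{equation}\label{eq:follmer}
\Ent f-\Ent P_Tf=\E\int_0^T|b_r|^2\dd r .
\end{equation}

The next lemma gives a family of lower bounds for the entropy removed by one update.

\begin{lemma}[Shift inequality]\label{lem:shift}
Let $X$ lie in the Lie algebra of a closed subgroup $H$. Let $c_r$ be an adapted $C^1$ process with bounded derivative and $c_0=0$. Define
\[
u_r=\dot c_rX+\nabla(\tau^X_{c_r}S-S)(Z_r).
\]
Then
\[
\Ent_Hf\ge\E\int_0^T\Bigl(\ip{u_r}{b_r}-\frac14|u_r|^2\Bigr)\dd r .
\]
\end{lemma}

\begin{proof}
Let $g=\Pi_Hf$, which is a smooth positive density, and set $h(r,c,\cdot)=\tau^X_cP_{T-r}g$. By \eqref{eq:isometry},
\[
\partial_rh=-\Delta h-\ip{\nabla\tau^X_cS}{\nabla h},\qquad \partial_ch=-\ip X{\nabla h}.
\]
Therefore, at the point $(r,c_r,Z_r)$,
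\[
(\partial_r+\dot c_r\partial_c+L)h=-\ip{u_r}{\nabla h}.
\]
Put $w_r=\nabla\log h(r,c_r,Z_r)$. By \eqref{eq:ito}, the process $\log h(r,c_r,Z_r)$ has drift
\[
-\ip{u_r}{w_r}-|w_r|^2+2\ip{b_r}{w_r}.
\]
Hence $M_r=\log f_r(Z_r)-\log h(r,c_r,Z_r)$ has drift
\[
|b_r-w_r|^2+\ip{u_r}{w_r}=\ip{u_r}{b_r}-\frac14|u_r|^2+\Bigl|w_r-b_r+\frac12u_r\Bigr|^2 .
\]

It remains to identify the endpoints. Since $g$ is $H$-invariant, $h(T,c,\cdot)=g$ for every $c$. Thus $\E M_T=\mu(f\log(f/g))=\Ent_Hf$. Since $c_0=0$, the quantity $\E M_0$ is the relative entropy of $(P_Tf)\mu$ with respect to $(P_Tg)\mu$, which is nonnegative. Dropping this term and the square proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
For each $a$, apply Lemma~\ref{lem:shift} with $X=X_a$, $H=H_a$ and
\[
c_a(r)=\frac12\int_0^r\ip{X_a}{b_s}\dd s .
\]
Call the resulting process $u_a$. Define the random variables
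\[
I_a=\int_0^T\ip{X_a}{b_r}^2\dd r,\qquad I=\sum_aI_a=\int_0^T|b_r|^2\dd r .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:c-bound}
\sup_{r\le T}c_a(r)^2\le\Bigl(\int_0^T|\dot c_a|\dd r\Bigr)^2\le\frac{TI_a}4 .
\end{equation}
Taylor's formula gives
\[
\tau^{X_a}_cS-S=-cX_aS+\Psi_a(c,\cdot),\qquad \Psi_a(c,\cdot)=\int_0^c(c-s)\,\tau^{X_a}_sX_a^2S\dd s .
\]
Consequently
\begin{equation}\label{eq:u-split}
u_a=\dot c_aX_a-c_a\nabla(X_aS)(Z)+\nabla\Psi_a(c_a,Z).
\end{equation}
We estimate the pairing of each of these three terms with $b$, and then the penalty $\frac14|u_a|^2$. Recall that $\kappa T=1/4$.

\smallskip\noindent\emph{(i) The main term.}
The frame is Parseval, so
\[
\sum_a\int_0^T\ip{\dot c_aX_a}{b_r}\dd r=\frac I2 .
\]

\smallskip\noindent\emph{(ii) The linear error.}
Let $V_r=\sum_ac_a(r)X_a=\frac12\int_0^rb_s\dd s$. Then $|V_r|\le\frac12\sqrt{TI}$ and $\sum_ac_a(r)\nabla(X_aS)=\nabla(V_rS)$. By \eqref{eq:A1},
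\[
\Bigl|\sum_a\int_0^Tc_a\ip{\nabla(X_aS)(Z_r)}{b_r}\dd r\Bigr|\le\frac\kappa2\sqrt{TI}\int_0^T|b_r|\dd r\le\frac{\kappa TI}2=\frac I8 .
\]

\smallskip\noindent\emph{(iii) The remainder.}
Condition \eqref{eq:A1} implies $|X_a^2S|\le\kappa$. Together with \eqref{eq:A2}, this gives
\[
|\Psi_a|\le\frac{\kappa c^2}2,\qquad |\partial_c\Psi_a|\le\kappa|c|,\qquad |L\Psi_a|\le\frac{\kappa^2c^2}2 .
\]
Apply \eqref{eq:ito} to $\Psi_a$. Since $\Psi_a(0,\cdot)=0$,
\[
2\,\E\int_0^T\ip{\nabla\Psi_a}{b_r}\dd r=\E\Psi_a(c_a(T),Z_T)-\E\int_0^T\bigl(\dot c_a\partial_c\Psi_a+L\Psi_a\bigr)\dd r .
\]
We have $\int_0^T|\dot c_a||c_a|\dd r\le\frac12(\int_0^T|\dot c_a|\dd r)^2$. By \eqref{eq:c-bound}, the right side is therefore at most
\[
\Bigl(\frac{\kappa T}8+\frac{\kappa T}8+\frac{\kappa^2T^2}8\Bigr)\E I_a=\frac9{128}\E I_a
\]
in absolute value. Summing over $a$,
\[
\Bigl|\sum_a\E\int_0^T\ip{\nabla\Psi_a}{b_r}\dd r\Bigr|\le\frac9{256}\E I .
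\]

\smallskip\noindent\emph{(iv) The penalty.}
We have $\tau^{X_a}_cS-S=-\int_0^c\tau^{X_a}_sX_aS\dd s$. By \eqref{eq:isometry} and \eqref{eq:A1}, its gradient has norm at most $\kappa|c|$. Thus $|u_a|^2\le2\dot c_a^2+2\kappa^2c_a^2$, and \eqref{eq:c-bound} gives
\[
\frac14\sum_a\int_0^T|u_a|^2\dd r\le\frac I8+\frac{\kappa^2T^2I}8=\frac I8+\frac I{128}.
\]

\smallskip
Now sum Lemma~\ref{lem:shift} over $a$, and use \eqref{eq:u-split} and (i)--(iv):
\[
\sum_a\Ent_{H_a}f\ge\Bigl(\frac12-\frac18-\frac9{256}-\frac18-\frac1{128}\Bigr)\E I=\frac{53}{256}\E I\ge\frac15\E I .
\]
The proposition follows from \eqref{eq:follmer}.
\end{proof}

\section{Derivatives of the Wilson action}\label{sec:action}

\begin{proof}[Proof of Proposition~\ref{prop:action}]
Each plaquette has four distinct links, and each link lies in at most $D=2(d-1)$ plaquettes. Note that $\gamma=4D|\beta|$.

\smallskip\noindent\emph{(i) Second derivatives.}
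Let $V,V'\in\g$. The derivative $V'V(\RT Q_p)$ is a sum of sixteen terms, one for each ordered pair of links $e,e'\in p$. Up to sign, each term is the real trace of a product of $V_e$, $V'_{e'}$ and unitary matrices. It is therefore at most $|V_e||V'_{e'}|$ in absolute value. Two applications of Cauchy--Schwarz give
\[
|V'VS|\le4N|\beta|\sum_p\Bigl(\sum_{e\in p}|V_e|^2\Bigr)^{1/2}\Bigl(\sum_{e\in p}|V'_e|^2\Bigr)^{1/2}\le\gamma N|V||V'| .
\]
This proves \eqref{eq:A1}.

The curves $s\mapsto e^{sV}Q$ are geodesics, so $\mathrm{Hess}\,S(V,V)=V^2S\le\gamma N|V|^2$. In our metric, $\SU(N)$ has Ricci curvature $N/2$. If $\gamma<1/2$, the Bakry--\'Emery criterion gives $\rho\ge N/2-\gamma N$.

\smallskip\noindent\emph{(ii) The gradient in operator norm.}
Fix a link $e$. By cyclicity of the trace and the identity $\RT A=\RT A^*$, the part of $S$ that depends on $Q_e$ is
\[
N\beta\sum_{p\ni e}\RT(Q_eU_{p,e}),
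\]
where $U_{p,e}$ is a product of the other three link matrices of $p$ or their inverses. Thus $(\nabla S)_e$ is the orthogonal projection of $N\beta\sum_{p\ni e}(Q_eU_{p,e})^*$ onto $\mathfrak{su}(N)$. Taking the anti-Hermitian part does not increase the operator norm, and removing the trace at most doubles it. Hence
\begin{equation}\label{eq:grad-op}
\|(\nabla S)_e\|_{\op}\le2DN|\beta|=\gamma N/2 .
\end{equation}

\smallskip\noindent\emph{(iii) Condition \eqref{eq:A2}.}
Let $X$ be a frame vector, supported on the link $e$, and let $\psi=\tau^X_sX^2S$. Then
\[
\psi=N\beta\sum_{p\ni e}\RT(AQ_eU_{p,e}),\qquad A=X^2e^{-sX}.
\]
Since $X$ is anti-Hermitian, $\|A\|_1=\|X^*X\|_1=|X|^2\le1$. In particular $|\psi|\le DN|\beta|$.

The matrix entries of a link, and their conjugates, are eigenfunctions of the Laplacian on $\SU(N)$ with eigenvalue $-(N^2-1)/N$. Each summand of $\psi$ is linear in four distinct links. Therefore
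\[
|\Delta\psi|=\frac{4(N^2-1)}N|\psi|\le\gamma N^2 .
\]

Finally, $\ip{\nabla S}{\nabla\psi}(Q)$ is the derivative of $\psi$ in the direction $\nabla S(Q)$. Apart from the factor $N\beta$, it is a sum of at most $4D$ terms. Up to sign, each is the real trace of a product of $A$, one matrix $(\nabla S)_{e'}$ and unitary matrices. Such a trace is at most $\|A\|_1\|(\nabla S)_{e'}\|_{\op}$ in absolute value. By \eqref{eq:grad-op},
\[
|\ip{\nabla S}{\nabla\psi}|\le4DN|\beta|\cdot\frac{\gamma N}2=\frac{\gamma^2N^2}2 .
\]
Altogether $|L\psi|\le(\gamma+\gamma^2/2)N^2\le(1+\gamma)^2N^2$, which is \eqref{eq:A2}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

We first combine Propositions~\ref{prop:compare} and~\ref{prop:action}.

\begin{proposition}[Entropy factorization]\label{prop:factor}
For any $\beta\in\R$, put
\[
C_*=15\Bigl(1+\frac{2(1+\gamma)N}\rho\Bigr).
\]
Every bounded density $f$ satisfies
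\begin{equation}\label{eq:factor}
\Ent f\le C_*\sum_{\alpha\in\cA}\Ent_\alpha f .
\end{equation}
If $\gamma<1/2$, then $C_*\le105/(1-2\gamma)$.
\end{proposition}

\begin{proof}
Suppose first that $f$ is smooth and positive. Each $H_\alpha$ accounts for three vectors in the frame of Lemma~\ref{lem:frame}. With $\kappa=(1+\gamma)N$, Proposition~\ref{prop:compare} and \eqref{eq:decay} give
\[
\bigl(1-e^{-\rho/(2\kappa)}\bigr)\Ent f\le15\sum_\alpha\Ent_\alpha f .
\]
The inequality $(1-e^{-y})^{-1}\le1+1/y$ for $y>0$ yields \eqref{eq:factor}.

A bounded density is an $L^1$ limit of uniformly bounded smooth positive densities. Both $\Ent f$ and $\Ent\Pi_\alpha f$ are continuous along such a sequence, so \eqref{eq:factor} extends to bounded densities. Finally, if $\gamma<1/2$, then $2\kappa/\rho\le6/(1-2\gamma)$ by Proposition~\ref{prop:action}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
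By convexity of entropy and \eqref{eq:factor}, every bounded density $f$ satisfies
\begin{equation}\label{eq:contract}
\Ent Kf\le\frac1n\sum_\alpha\Ent\Pi_\alpha f=\Ent f-\frac1n\sum_\alpha\Ent_\alpha f\le\Bigl(1-\frac1{C_*n}\Bigr)\Ent f .
\end{equation}

Fix a starting point $x$. Put $\eta=\eps/3$ and $m=\lceil n\log(n/\eta)\rceil$. The first $m$ indices fail to cover $\cA$ with probability at most $ne^{-m/n}\le\eta$. The indices are chosen independently of the state, so we may condition on them and apply Proposition~\ref{prop:warm}. Averaging over the covering sequences, we obtain a density $h$ such that
\[
\|K^m(x,\cdot)-h\mu\|_{\TV}\le2\eta,\qquad \Ent h\le\log\|h\|_\infty\le R,
\]
where $R=C(1+\gamma)m^5\log(1/\eta)$.

Let $t=\lceil C_*n\log(R/\eta^2)\rceil$. By \eqref{eq:contract}, $\Ent K^th\le\eta^2$. Pinsker's inequality then gives $\|(K^th)\mu-\mu\|_{\TV}\le\eta$, and hence
\[
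\|K^{m+t}(x,\cdot)-\mu\|_{\TV}\le3\eta=\eps .
\]
Since $\log(R/\eta^2)\le C\log((1+\gamma)n/\eps)$, we have proved that
\begin{equation}\label{eq:general}
\tau_{\mix}(\eps)\le C\,C_*\,n\log\frac{(1+\gamma)n}\eps .
\end{equation}
For $\gamma<1/2$, the bound on $C_*$ in Proposition~\ref{prop:factor} gives the theorem.
\end{proof}

\begin{remark}\label{rem:all-beta}
The proof of \eqref{eq:general} did not use that $\beta$ is small. At any coupling where $\rho\ge\rho_0N$ uniformly in $N$ and in the lattice, the random-scan algorithm mixes in $O(n\log n)$ steps, with a constant depending only on $\rho_0$ and $\gamma$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:scan}]
All norms in this proof are in $L^2(\mu)$. Apply \eqref{eq:factor} to $1+s\varphi$, with $\varphi$ bounded and of mean zero, and let $s\to0$. By density of bounded functions,
\begin{equation}\label{eq:variance}
\|\varphi\|^2\le C_*\sum_\alpha\|\varphi-\Pi_\alpha\varphi\|^2
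\end{equation}
for every $\varphi\in L^2(\mu)$ of mean zero.

Suppose that $\alpha$ and $\alpha'$ belong to distinct links with no common plaquette. Then $\Pi_\alpha\Pi_{\alpha'}$ and $\Pi_{\alpha'}\Pi_\alpha$ both equal $\Pi_{H_\alpha\times H_{\alpha'}}$. So each $\Pi_\alpha$ commutes with all but at most
\[
g=(1+6(d-1))\binom N2\le3dN^2
\]
of the others.

We now use the argument for the detectability lemma given in \cite{AAV16}. Write $W=\Pi_{\alpha_n}\cdots\Pi_{\alpha_1}$, and set $\varphi_0=\varphi$, $\varphi_t=\Pi_{\alpha_t}\varphi_{t-1}$ and $y_t=\varphi_{t-1}-\varphi_t$. By orthogonality, $\sum_t\|y_t\|^2=\|\varphi\|^2-\|W\varphi\|^2$.

Fix $\alpha$. The quantity $\|\varphi_t-\Pi_\alpha\varphi_t\|$ vanishes just after the update at $\alpha$. It does not increase at a step that commutes with $\Pi_\alpha$, and it increases by at most $\|y_t\|$ at any other step. By Cauchy--Schwarz, $\|W\varphi-\Pi_\alpha W\varphi\|^2$ is at most $g$ times the sum of $\|y_t\|^2$ over the non-commuting steps. Sum over $\alpha$ and apply \eqref{eq:variance} to $W\varphi$:
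\[
\|W\varphi\|^2\le C_*g^2\bigl(\|\varphi\|^2-\|W\varphi\|^2\bigr).
\]
Since $C_*g^2\le945\,d^2N^4/(1-2\gamma)$, this proves the first assertion.

For the second, apply Proposition~\ref{prop:warm} to the first sweep, with $m=n$. The resulting law is within $\eps/2$ of $h\mu$, where $\log\|h\|_\infty\le R=Cn^5\log(1/\eps)$. In particular $\|h-1\|^2\le e^R$. Densities evolve under the adjoint $W^*$, which is the sweep in the reverse order and obeys the same bound. After $k$ further sweeps, the distance to $\mu$ is therefore at most
\[
\frac\eps2+\frac12e^{R/2}\Bigl(1+\frac1{C_*g^2}\Bigr)^{-k/2}.
\]
This is at most $\eps$ once $k\ge2C_*g^2(R+2\log(1/\eps))$, which completes the proof.
\end{proof}

\end{document}
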